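\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\Hh{{\mathscr H}}
\newcommand\E{{\mathcal E}}
\newcommand\D{{\mathcal D}}
\newcommand\g{\mathfrak{g}}
\newcommand\e{\varepsilon}
\newcommand\p{\partial}
\newcommand\vp{\varphi}

\begin{document}

\title[SDiff(2) and Pleba\'nski II by hand]{SDiff(2) and the Pleba\'nski equation:\\ a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and Morozov derived the second Pleba\'nski equation from the area preserving
transformations of the plane, and showed that the equation and its symmetry algebra determine
each other. Their argument rests on large computations, partly done by computer.
We give a short and complete proof by hand. All the cocycles come from one Taylor expansion,
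a cohomology class is detected on four central elements, and one prolongation formula serves
for both the invariants and the symmetries.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be the plane $\R^2(t,z)$ with its standard area form. A Hamiltonian vector field on $M$
has two natural lifts to $TM=\R^4(t,z,x,y)$, the tangent one and the vertical one. Together they
define an action of the current algebra $\Hh=C^\infty(M)[[\e]]$. Kruglikov and Morozov \cite{KM1}
discovered that this action leads to the second heavenly equation of Pleba\'nski \cite{P},
 \begin{equation}\label{Pb}
I:=u_{ty}-u_{xz}+u_{xx}u_{yy}-u_{xy}^2=0.
 \end{equation}

Their result has three parts. The extensions of the action to $TM\times\R(u)$ are classified by a
four-dimensional cohomology space, and all generic classes give the same Lie algebra $\g_1$ of
vector fields. The differential invariants of $\g_1$ of order at most two are the functions of $I$.
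Finally, the contact symmetry algebra of (\ref{Pb}) is spanned by $\g_1$ and three more fields.
Consequently (\ref{Pb}) is Lie remarkable in the sense of \cite{MOV}: it is determined by its symmetries.

The study of these symmetries goes back to Boyer and Pleba\'nski \cite{BP}. Their generators and
commutators are listed in \cite{MNS}, where it is also stated that all contact symmetries are point
symmetries. In \cite{KM1} the cohomology is found by comparing coefficients of differential operators
and solving an overdetermined system, the invariants are found with \textsc{Maple}, and the symmetry
algebra is the outcome of a computation that is not displayed. The sequel \cite{KM2} treats all
integrable symplectic Monge--Amp\`ere equations in four dimensions, again by direct computation.

Our plan is to avoid these computations. The main cocycle is a Taylor coefficient of
$A(t+\e x,z+\e y)$, and the other three are its compositions with derivations of $\Hh$.
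There are no further classes because, modulo constants, the isotropy subalgebra of a point consists of
sums of two commutators. This argument does not even require cocycles to be differential operators.
The invariants are obtained by listing a few fields in triangular form. For the symmetries we use
Lie's method, but we first differentiate the determining equation along six constant directions
tangent to (\ref{Pb}). What is left after that is the formula already used for the invariants.

In this way we prove Theorems 6, 7, 8 and 10 of \cite{KM1} (numbered as in the arXiv version), including
the degenerate extensions. The side results of that paper, such as those on invariants of higher order
and on the first heavenly equation, are not needed and are not discussed. Besides calculus, we use only
the standard prolongation formulas \cite{O}.

\section{SDiff(2) and its cocycles}\label{S1}

Put $\{f,g\}=f_zg_t-f_tg_z$, treating $x,y,\e$ as parameters, and $\nabla=x\p_t+y\p_z$.
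The Lie algebra $\Hh$ consists of the formal series $A=\sum_{k\ge0}\e^kA_k$, $A_k\in C^\infty(M)$,
with this bracket. We expand
 $$
\sum_k\e^kA_k(t+\e x,z+\e y)=\sum_n\e^nA^{(n)},\qquad
A^{(n)}=\sum_{j+k=n}\frac{\nabla^jA_k}{j!},
 $$
and set $A^{(-1)}=0$. In this notation the action of $\Hh$ on $TM$ considered in \cite{KM1} is
 \begin{equation}\label{V}
V(A)=A^{(0)}_z\p_t-A^{(0)}_t\p_z+A^{(1)}_z\p_x-A^{(1)}_t\p_y.
 \end{equation}
Note that $V$ vanishes on $\e^2\Hh$ and on the centre $\R[[\e]]$. The elements
 $$
e_t=z,\qquad e_z=-t,\qquad e_x=\e z,\qquad e_y=-\e t
 $$
act by the translations $V(e_i)=\p_i$. Here and below the indices $i,j,k$ of coordinates run over $t,z,x,y$.

The chain rule gives
 \begin{equation}\label{chain}
A^{(n)}_x=A^{(n-1)}_t,\quad A^{(n)}_y=A^{(n-1)}_z,\quad
\{A,B\}^{(n)}=\sum_{r+s=n}\{A^{(r)},B^{(s)}\}.
 \end{equation}

A \emph{cocycle} is any $\R$-linear map $\Psi\colon\Hh\to C^\infty(TM)$ such that
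 \begin{equation}\label{coc}
\Psi(\{A,B\})=V(A)\Psi(B)-V(B)\Psi(A).
 \end{equation}
The \emph{coboundary} of $F\in C^\infty(TM)$ is the map $A\mapsto V(A)F$.

\begin{prop}\label{P1}
The map $V$ is a homomorphism of Lie algebras, and the following maps are cocycles:
 \begin{align*}
\zeta_1(A)&=A^{(3)}=\tfrac16\nabla^3A_0+\tfrac12\nabla^2A_1+\nabla A_2+A_3,\\
\zeta_2(A)&=\nabla A_1+2A_2,\\
\sigma_1(A)&=\sigma A_0,\qquad\text{where }\ \sigma=t\p_t+z\p_z-2,\\
\sigma_2(A)&=A_1.
 \end{align*}
\end{prop}

\begin{proof}
By (\ref{V}) and (\ref{chain}),
 $$
V(A)B^{(n)}=\{A^{(0)},B^{(n)}\}+\{A^{(1)},B^{(n-1)}\}.
 $$
For $n=0,1$ the right side is $\{A,B\}^{(n)}$. The functions $B^{(0)},B^{(1)}$ include the four
coordinates, so $V$ is a homomorphism by the Jacobi identity. For $n=3$ the right side contains two of
the four terms of $\{A,B\}^{(3)}$, and $-V(B)A^{(3)}$ supplies the other two. Thus $\zeta_1$ is a cocycle.

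If $d$ is a derivation of $\Hh$ with values in $\e^2\Hh\subset\ker V$, then $\zeta_1\circ d$ is also a
cocycle, by (\ref{coc}) and the Leibniz rule. The derivations $\e^2\p_\e$, $\e^3\sigma$ and $\e^3\p_\e$
give $\zeta_2$, $\sigma_1$ and $\sigma_2$.
\end{proof}

\noindent
{\bf Remark on the twistor expansion.}
The series $t+\e x$ and $z+\e y$ are the first terms of the twistor functions of the heavenly hierarchy,
and hidden symmetries are known to arise by substituting these functions into Hamiltonians \cite{T,DM}.
The expansion above is a truncation of that construction which does not involve $u$.

\section{Extensions: Cohomology from the centre}\label{S2}

Let $J^n$ be the space of $n$-jets of functions $u$ on $TM$. The fields
 $$
\hat V(A)=V(A)+\Psi(A)\,\p_u
 $$
on $J^0$ define an action of $\Hh$ exactly when $\Psi$ is a cocycle. The change of variable $u\mapsto u-F$
subtracts from $\Psi$ the coboundary of $F$.

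\begin{theorem}\label{T2}
The classes of $\zeta_1,\zeta_2,\sigma_1,\sigma_2$ form a basis of $H^1(\Hh,C^\infty(TM))$.
\end{theorem}

\begin{proof}
Let $\Psi$ be a cocycle. By (\ref{coc}), the function $\Psi(\e^n)$ is killed by all $V(e_i)=\p_i$, so it
is a constant. This constant is zero for a coboundary. The values of $\sigma_1,\sigma_2,\zeta_2,\zeta_1$ on
$1,\e,\e^2,\e^3$ form the matrix $\operatorname{diag}(-2,1,2,1)$. Hence the four classes are independent,
and it remains to show that $\Psi$ is a coboundary if it vanishes on $1,\e,\e^2,\e^3$.

Every element of $\e^4\Hh$ has the form $\e^4B_t=\{\e^2z,\e^2B\}$, so $\Psi(\e^4\Hh)=0$ by (\ref{coc}).
Thus $\Psi$ vanishes on $\R[[\e]]$. Since $\{e_i,e_j\}\in\R[[\e]]$, we get $\p_i\Psi(e_j)=\p_j\Psi(e_i)$,
that is, $\Psi(e_i)=\p_iF$ for some function $F$. After subtracting the coboundary of $F$, the cocycle
$\Psi$ vanishes on
 $$
\mathfrak e=\R[[\e]]\oplus\langle t,z,\e t,\e z\rangle.
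 $$

We claim that now $\Psi=0$. The substitution $(t,z)\mapsto(t+t_0+\e x_0,\,z+z_0+\e y_0)$ is an automorphism
of $\Hh$ that preserves $\mathfrak e$. It translates all the functions $A^{(n)}$, and hence the fields
$V(A)$, by $(t_0,z_0,x_0,y_0)$. So it is enough to prove that $\Psi(A)$ vanishes at the origin of $TM$.

Subtracting an element of $\mathfrak e$, we may assume that $A(0,0)=0$ and that $dA_0=dA_1=0$ at $(0,0)$.
Hadamard's lemma, applied to each $A_k$, gives $A=tf+zg$ with $f,g\in\Hh$ and
$f(0,0),g(0,0)\in\e^2\R[[\e]]$. Then
 $$
A=\{B,\tfrac12t^2\}+\{\tfrac12z^2,C\},\qquad B=\int_0^zf\,dz,\quad C=\int_0^tg\,dt.
 $$
The fields $V(B)$, $V(C)$, $V(t^2)$, $V(z^2)$ vanish at the origin. By (\ref{coc}), so does $\Psi(A)$.
\end{proof}

The four cocycles and all coboundaries are differential operators. So every cocycle is one, and the answer is
the same if this is required in advance, as it is in \cite{KM1}.

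From now on $\Psi=c_1\zeta_1+c_2\zeta_2+c_3\sigma_1+c_4\sigma_2$. Put
 $$
W(A)=V(A)-A^{(3)}\p_u,\qquad \g_1=W(\Hh),
 $$
and let $\g_2$ be the image of $\hat V$ for $\Psi=\zeta_2$.

\begin{theorem}\label{T3}
After a rescaling of $u$, the algebra $\hat V(\Hh)$ equals $\g_1$ if $c_1\ne0$, and it equals $\g_2$ if
$c_1=0$, $c_2\ne0$. If $c_1=c_2=0$, then $\hat V$ factors through $\Hh/\e^2\Hh$.
\end{theorem}

\begin{proof}
If $c_1\neq0$, then $\hat V(\e^2\Hh)$ consists of all the fields $(B+\nabla C)\p_u$ with $B,C\in C^\infty(M)$.
The values of $\zeta_2,\sigma_1,\sigma_2$ have the form $B+\nabla C$. So the image of $\hat V$ does not depend on
$c_2,c_3,c_4$, and a rescaling makes $c_1=-1$. If $c_1=0$ and $c_2\neq0$, then $\hat V(\e^2\Hh)$ consists of all
the fields $B\p_u$, and these absorb the values of $\sigma_1,\sigma_2$ in the same way. The last claim is evident.
\end{proof}

For the same reason, these identifications respect the filtration by the images of the ideals $\e^n\Hh$.

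\medskip

\noindent
{\bf Remark on Shapiro's lemma.}
The idea behind Theorem \ref{T2} is classical. The first cohomology of a transitive Lie algebra with values in
formal functions is the space of characters of the isotropy subalgebra \cite{F}; see \cite[Proposition 8]{KS}
for a related statement on manifolds. We gave a direct argument because our functions are smooth and our
cocycles are not assumed continuous.

\section{Invariants of the extended action}\label{S3}

Let $\E\subset J^2$ be the hypersurface (\ref{Pb}), let $\D_i$ be the total derivatives, and put
$\Delta=u_{xx}u_{yy}-u_{xy}^2$. A dot denotes the derivative along the prolongation of a vector field, and we sum
over a repeated index $k$. For $X=\xi^k\p_k+\eta\,\p_u$ with $\xi^k\in C^\infty(TM)$, $\eta\in C^\infty(J^0)$,
the prolongation formulas read
 \begin{equation}\label{prol}
\dot u_i=\D_i\eta-\xi^k_iu_k,\qquad
\dot u_{ij}=\D_i\D_j\eta-\xi^k_{ij}u_k-\xi^k_iu_{jk}-\xi^k_ju_{ik}.
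 \end{equation}
We write $(\xi^t,\xi^z,\xi^x,\xi^y)=(\alpha,\beta,a,b)$. A field is a \emph{symmetry} if $\dot I=0$ on $\E$.

\begin{prop}\label{P4}
Suppose that there is $\mu\in C^\infty(M)$ such that
 \begin{equation}\label{form}
 \begin{gathered}
\alpha,\beta\in C^\infty(M),\\
a_x=\alpha_t+\mu,\quad a_y=\alpha_z,\quad b_x=\beta_t,\quad b_y=\beta_z+\mu.
 \end{gathered}
 \end{equation}
Put $\delta=\alpha_t+\beta_z$ and $\kappa=\delta+3\mu$. Then $X$ is a symmetry if and only if
$\eta=\kappa u+h$ with $h\in C^\infty(TM)$, the function $\kappa-\mu$ is constant, and
 \begin{equation}\label{h}
h_{xx}=b_t,\qquad 2h_{xy}=b_z-a_t,\qquad h_{yy}=-a_z,\qquad h_{ty}=h_{xz}.
 \end{equation}
In this case $\dot I=2\mu I$.
\end{prop}

\begin{proof}
The expressions $\eta_{[ij]}=\D_i\D_j\eta-\eta_uu_{ij}$ are functions on $J^1$. From (\ref{prol}) and (\ref{form}),
 \begin{align*}
\dot u_{ty}-\dot u_{xz}={}&(\eta_u-\delta-\mu)(u_{ty}-u_{xz})+a_zu_{xx}+(b_z-a_t)u_{xy}-b_tu_{yy}\\
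&+\mu_zu_x-\mu_tu_y+\eta_{[ty]}-\eta_{[xz]},\\
\dot\Delta={}&2(\eta_u-\delta-2\mu)\Delta+\eta_{[yy]}u_{xx}-2\eta_{[xy]}u_{xy}+\eta_{[xx]}u_{yy}.
 \end{align*}
On $\E$ we have $u_{ty}-u_{xz}=-\Delta$, so the sum $\dot I$ of these two expressions is a polynomial in the free
coordinates $u_{xx},u_{xy},u_{yy}$, with quadratic part $(\eta_u-\kappa)\Delta$. Hence a symmetry has
$\eta=\kappa u+h$. For such $\eta$ the sum becomes
 \begin{align*}
\dot I={}&2\mu I+(h_{yy}+a_z)u_{xx}+(b_z-a_t-2h_{xy})u_{xy}+(h_{xx}-b_t)u_{yy}\\
&+(\kappa-\mu)_tu_y-(\kappa-\mu)_zu_x+h_{ty}-h_{xz},
 \end{align*}
and the proposition follows.
\end{proof}

\begin{theorem}\label{T5}
{\rm1)} At every point of $J^2$ the prolonged fields of $\g_1$ span $\ker dI$, and the orbits of $\g_1$ are the
level sets of $I$. Thus its differential invariants of order at most two are exactly the functions of $I$.

{\rm2)} Let $c_1=0$ and $\Psi\ne0$. Put $w=(w_1,w_2)=(u_x+c_2y,\,u_y-c_2x)$. Then $\Delta$ and
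 $$
K=w_2^2\,u_{xx}-2w_1w_2\,u_{xy}+w_1^2\,u_{yy}
 $$
are invariants of $\hat V(\Hh)$. Near every point of the open dense set $\{K\ne0\}$, each invariant on $J^2$
is a function of these two.
\end{theorem}

In the notation of \cite{KM1}, $I=I_1$ and $\Delta=I_3$, while $K=I_2$ for $c_2=1$ and $K=I_4$ for $c_2=0$.
Part 2) concerns only the degenerate extensions and is not used later.

\begin{proof}
In both parts we exhibit the invariants, and then find enough independent fields in the 19-dimensional space $J^2$.
For the second task we use only polynomial $A$. On these, $\operatorname{ad}e_i$ is locally nilpotent, so the flows
of the fields $\hat V(e_i)$ preserve the corresponding subalgebra. The flows cover all translations of $TM$.
Therefore it is enough to count fields at jets over the origin. Below $f$ and $g$ are quadratic and cubic forms in $t,z$.

1) The field $W(A)$ satisfies (\ref{form}) with $\delta=\mu=0$, and it has $a=A^{(1)}_z$, $b=-A^{(1)}_t$,
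$h=-A^{(3)}$. Equations (\ref{h}) are immediate from (\ref{chain}). Hence $\dot I=0$.

The four fields $W(e_i)=\p_i$ move the base point. The fields $W(\e f)$ fix it and give
$(\dot u_{xx},\dot u_{xy},\dot u_{yy})=-(f_{tt},f_{tz},f_{zz})$, which is an arbitrary triple. The fields
$(B+\nabla C)\p_u$ fix the base point and $u_{xx},u_{xy},u_{yy}$. Among them are the products of $\p_u$ with
 $$
1,\ t,\ z,\ x,\ y,\ t^2,\ tz,\ z^2,\ tx,\ zy,\ ty+xz,
 $$
whose 2-jets are independent. We have found $4+3+11=18$ independent fields. Each level set of $I$ is a graph,
since it can be solved for $u_{ty}$. It is therefore connected, and so it is a single orbit.

2) The flow of $\hat V(A)$ maps the fibres of $TM\to M$ to fibres by area preserving affine maps, and adds to $u$
a fibrewise affine function. So the Hessian $S$ of $u$ in $x,y$ transforms as a quadratic form. Also $w$
transforms as a covector. For $A=A_0$ this holds because $y\,dx-x\,dy$ is $SL_2$-invariant, and for $A\in\e\Hh$
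formula (\ref{prol}) gives $\dot w=0$. Hence $\Delta=\det S$ and $K$, the value on $w$ of the adjugate of $S$, are
invariants. Where $K\ne0$ they are independent, since $S\neq0$ and $K$ is a quadratic form in $w$.

Fix a jet over the origin with $K\ne0$. At this jet, the fields in each row of the following table annihilate the
coordinates in all earlier rows, and they act on the coordinates in their own row with the stated rank.
 $$
 \begin{array}{l|l|c}
\text{fields}&\text{coordinates}&\text{rank}\\ \hline
\hat V(e_i)\rule{0pt}{13pt}&t,\ z,\ x,\ y&4\\
\hat V(f)&u_x,\ u_y,\ u_{xx},\ u_{xy},\ u_{yy}&3\\
\hat V(\e f)&u_t,\ u_z,\ u_{ty}-u_{xz}&3\\
\hat V(g)&u_{tx},\ u_{ty}+u_{xz},\ u_{zy}&3\\
\hat V(\e g)&u_{tt},\ u_{tz},\ u_{zz}&3\\
\p_u&u&1
 \end{array}
 $$
The vanishing is read off from (\ref{prol}). To check the ranks, let $v=u_x\p_z-u_y\p_t\neq0$, with coefficients
frozen at our jet. The second row is the linear action of $\mathfrak{sl}_2$ on $(w,S)$. A nonzero element can kill
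both $w$ and $S$ only if $S$ is proportional to $w\otimes w$, and then $K=0$. In the third row
 $$
\dot u_t=-vf_t,\quad \dot u_z=-vf_z,\quad
\dot u_{ty}-\dot u_{xz}=f_{zz}u_{xx}-2f_{tz}u_{xy}+f_{tt}u_{yy}.
 $$
The first two expressions vanish only for the multiples of $f=\frac12(u_xt+u_yz)^2$, and for this $f$ the third one
equals $K$. In the fourth row $(\dot u_{tx},\dot u_{ty}=\dot u_{xz},\dot u_{zy})$, and in the fifth row
$(\dot u_{tt},\dot u_{tz},\dot u_{zz})$, equals $-(vg_{tt},vg_{tz},vg_{zz})$. This triple is arbitrary, because $v$ maps
the cubic forms onto the quadratic ones. Finally, $\p_u$ is a multiple of $\hat V(1)$, $\hat V(\e)$ or $\hat V(\e^2)$,
since $\Psi\neq0$. The ranks add up to $17=19-2$.
\end{proof}

\section{Contact symmetries of Pleba\'nski II}\label{S4}

For $f\in C^\infty(M)$ put $W_n(f)=W(\e^nf)$, so that $W_n=0$ for $n>3$. Our $W_2$ and $W_3$ are opposite in sign
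to those of \cite{KM1}. Put also
 \begin{gather*}
W_0'=t\p_t+z\p_z+x\p_x+y\p_y+2u\p_u,\\
W_0''=-x\p_x-y\p_y-3u\p_u,\qquad W_1'=t\p_x+z\p_y.
 \end{gather*}

\begin{theorem}\label{T6}
The Lie algebra of contact symmetries of {\rm(\ref{Pb})} is
 $$
\tilde\g_1=\g_1\oplus\langle W_0',W_0'',W_1'\rangle.
 $$
It is graded by the subscripts, and its brackets are
 \begin{gather*}
[W_m(f),W_n(g)]=W_{m+n}(\{f,g\}),\qquad [W_0',W_n(f)]=W_n(\sigma f),\\
[W_0'',W_n(f)]=nW_n(f),\qquad [W_1',W_n(f)]=W_{n+1}(\sigma f+nf),\\
[W_0',W_0'']=[W_0',W_1']=0,\qquad [W_0'',W_1']=W_1'.
 \end{gather*}
\end{theorem}

\begin{proof}
We have seen that $\g_1$ consists of symmetries. The three other fields satisfy Proposition \ref{P4} with $h=0$.
The triple $(\delta,\mu,a_t+b_z)$ vanishes on $\g_1$, and on $W_0',W_0'',W_1'$ it takes the values
 \begin{equation}\label{three}
(2,0,0),\qquad(0,-1,0),\qquad(0,0,2).
 \end{equation}
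So the sum is direct. Now let $X$ be any contact symmetry, with generating function $\vp\in C^\infty(J^1)$. Its
components $(\xi^k)=(\alpha,\beta,a,b)$ and its prolongation are given by
 $$
\xi^k=-\vp_{u_k},\qquad \dot u_{ij}=\D_i\D_j\vp+\xi^ku_{ijk}.
 $$

\emph{Step 1: $X$ is a point field satisfying {\rm(\ref{form})}.}
When the Hessian $(u_{ij})$ moves in the direction of a symmetric matrix $(s_{ij})$, the derivative of $\dot u_{ij}$ is
 $$
\vp_us_{ij}-s_{ik}\D_j\xi^k-s_{jk}\D_i\xi^k.
 $$
Take $s_{xx}=s_{xy}=s_{yy}=0$ and $s_{ty}=s_{xz}$. Such a direction is tangent to $\E$, and it does not change the
coefficients in
 $$
\dot I=\dot u_{ty}-\dot u_{xz}+u_{yy}\dot u_{xx}-2u_{xy}\dot u_{xy}+u_{xx}\dot u_{yy}.
 $$
Differentiating the condition $\dot I|_\E=0$, we obtain on $\E$
 $$
(s_{tk}\D_y-s_{zk}\D_x-s_{xk}L_z+s_{yk}L_t)\,\xi^k=0,
 $$
where $L_t=\D_t+2u_{xx}\D_y-2u_{xy}\D_x$ and $L_z=\D_z+2u_{xy}\D_y-2u_{yy}\D_x$.
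The six free entries of $s$ give six equations on $\E$:
 \begin{gather}
\D_y\alpha=0,\qquad \D_x\beta=0,\qquad \D_x\alpha=\D_y\beta,\label{six1}\\
\D_ya=L_z\alpha,\qquad \D_xb=L_t\beta,\qquad \D_xa-L_t\alpha=\D_yb-L_z\beta.\label{six2}
 \end{gather}

For $\psi\in C^\infty(J^1)$ the expression $\D_y\psi=\psi_y+u_y\psi_u+u_{ky}\psi_{u_k}$ does not contain $u_{xz}$, and
all the other coordinates are free on $\E$. So $\D_y\psi|_\E=0$ forces $\psi=\psi(t,z,x)$. Likewise $\D_x\psi|_\E=0$
forces $\psi=\psi(t,z,y)$.

Hence (\ref{six1}) gives $\alpha=\alpha(t,z,x)$, $\beta=\beta(t,z,y)$ and $\alpha_x=\beta_y=\lambda(t,z)$.
The first two equations of (\ref{six2}) then read
 $$
\D_y(a-y\alpha_z+2\lambda u_y)=0,\qquad \D_x(b-x\beta_t-2\lambda u_x)=0.
 $$
In particular $a_{u_y}=-2\lambda$ and $b_{u_x}=2\lambda$. Both derivatives equal $-\vp_{u_xu_y}$, so $\lambda=0$.
Thus $\alpha,\beta\in C^\infty(M)$, the function $a-y\alpha_z$ depends only on $t,z,x$, and $b-x\beta_t$ depends only
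on $t,z,y$. The last equation of (\ref{six2}) becomes $a_x-\alpha_t=b_y-\beta_z$. Its left side is independent of $y$
and its right side of $x$, so both equal a function $\mu(t,z)$. This is (\ref{form}). As the $\xi^k$ are functions on
$TM$, we have $\vp=\eta-\xi^ku_k$ with $\eta\in C^\infty(J^0)$.

\smallskip

\emph{Step 2: $X$ lies in $\tilde\g_1$.}
Proposition \ref{P4} now applies. By (\ref{h}) and (\ref{form}),
 \begin{align*}
0&=2(h_{xx})_y-2(h_{xy})_x=2b_{ty}-b_{zx}+a_{tx}=\kappa_t,\\
0&=2(h_{xy})_y-2(h_{yy})_x=b_{zy}-a_{ty}+2a_{zx}=\kappa_z.
 \end{align*}
Since $\kappa-\mu$ is constant too, $\mu$ and $\delta$ are constant. Then (\ref{form}) shows that $a_t+b_z$ does not
depend on $x,y$. It is constant as well, because by (\ref{h})
 $$
(a_t+b_z)_t=2(h_{xz}-h_{ty})_x=0,\qquad (a_t+b_z)_z=2(h_{xz}-h_{ty})_y=0.
 $$
In view of (\ref{three}), we may subtract a combination of $W_0',W_0'',W_1'$ and assume that $\delta=\mu=a_t+b_z=0$.
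Now $(\alpha,\beta)$ and $(a-\nabla\alpha,\,b-\nabla\beta)$ are divergence free fields on $M$. Let $A_0$ and $A_1$ be
their Hamiltonians. Subtracting $W(A_0+\e A_1)$, we are left with a symmetry $h\,\p_u$. By (\ref{h}), the function $h$
is affine in $x,y$ and $h_{ty}=h_{xz}$. So $h=B+\nabla C$ with $B,C\in C^\infty(M)$, and $h\,\p_u\in\g_1$.

\smallskip

\emph{Step 3: the brackets.}
The first relation holds because $W$ is a homomorphism, and those in the last line are immediate. The remaining three
are identities between differential operators in $f$, so we may take for $f$ a homogeneous polynomial of degree $d$.
The brackets with $W_0'$ and $W_0''$ simply count degrees. The bracket with $W_1'$ follows from
 \begin{gather*}
[W_1',V(f)]=(d-2)V(\e f),\qquad [W_1',V(\e f)]=0,\\
W_1'(\nabla^rf)=r(d-r+1)\nabla^{r-1}f,\qquad r=3-n.\qedhere
 \end{gather*}
\end{proof}

\begin{cor}
The orbits of $\tilde\g_1$ in $J^2$ are $\E$, $\{I>0\}$ and $\{I<0\}$. Hence the second Pleba\'nski equation is the only
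nonempty submanifold of $J^2$ of positive codimension that is invariant under its own contact symmetries.
\end{cor}

\begin{proof}
By Theorem \ref{T5}, every orbit is a union of level sets of $I$. By Proposition \ref{P4}, each field of $\tilde\g_1$
satisfies $\dot I=2\mu I$ with constant $\mu$, and $\mu=-1$ for $W_0''$.
\end{proof}

\noindent
{\bf Remark on the other level sets.}
The smaller algebra $\g_1$ preserves every equation $I=c$. These equations are all equivalent to (\ref{Pb}) by the
substitution $u\mapsto u-c\,ty$. So any extension with $c_1\ne0$ already determines the Pleba\'nski equation, up to a
point transformation.

\end{document}
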